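\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sS}{\mathscr{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
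\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\title{Asymptotic Prime Divisors Related to Ext\\ via the Artin--Rees Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be an ideal of a local complete intersection ring $A$, and let $M,N$ be finitely generated $A$-modules. Ghosh and Puthenpurakal proved that only finitely many primes are associated to the modules $\Ext_A^i(M,N/I^nN)$, and that for large $n$ and $i$ the parity of $i$ determines which of them occur. We give one short proof of both statements, in their full generality. The submodules annihilated by $I$ carry all the associated primes, and the Artin--Rees lemma identifies them, for large $n$ and all $i$ at once, with the components of a finitely generated bigraded module. The geometric versions and the stability of $\cx_A(M,N/I^nN)$ follow.

\medskip
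\noindent{\it Key words and phrases.} Associated primes; Ext; Complete intersection rings; Artin--Rees lemma; Complexity.
\end{abstract}

\section{Introduction}\label{sec:intro}

All rings in this paper, apart from endomorphism rings and exterior algebras, are commutative and Noetherian.

Let $I$ be an ideal of a ring $A$, and let $M,N$ be finitely generated $A$-modules. By a theorem of M.~Brodmann \cite{Bro79}, the set $\Ass_A(N/I^nN)$ is eventually constant. For one fixed $i$, the same was shown for $\Tor_i^A(M,A/I^n)$ by L.~Melkersson and P.~Schenzel \cite{MS93}, and for $\Ext_A^i(M,N/I^nN)$ by D.~Katz and E.~West \cite{KW04}. T.~J.~Puthenpurakal \cite{Put13} asked whether the number of primes stays finite when $i$ varies too. The question was answered in the following setting.

\begin{hypothesis}\label{hyp}
The ring $A$ is $Q/(f_1,\ldots,f_c)$ for a regular sequence $f_1,\ldots,f_c$ in a ring $Q$. The $A$-modules $M$ and $N$ are finitely generated, $\projdim_Q(M)<\infty$, and $I$ is an ideal of $A$.
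\end{hypothesis}

\begin{theorem}[Ghosh and Puthenpurakal]\label{thm:main}
Assume Hypothesis~{\rm\ref{hyp}}.
\begin{enumerate}
\item[\rm(i)] The set $\bigcup_{n\ge1}\bigcup_{i\ge0}\Ass_A\big(\Ext_A^i(M,N/I^nN)\big)$ is finite.
\item[\rm(ii)] There are $n_0,i_0\ge0$ such that, for all $n\ge n_0$, $i\ge i_0$ and $l\in\{0,1\}$,
\[
\Ass_A\big(\Ext_A^{2i+l}(M,N/I^nN)\big)=\Ass_A\big(\Ext_A^{2i_0+l}(M,N/I^{n_0}N)\big).
\]
\end{enumerate}
\end{theorem}

This is the leading result of D.~Ghosh's thesis \cite[Theorems~3.2.1 and 3.3.1]{Gho16}; see also \cite{GP16,GP17}. There $Q$ is also assumed to have finite Krull dimension, which we do not need. Our purpose is to give a simpler proof. The chapters of the thesis on regularity and on syzygies are independent of this theorem and are not treated here.

The difficulty is that $\bigoplus_{n,i}\Ext_A^i(M,N/I^nN)$ need not be finitely generated over the natural bigraded ring. However, $\Ext_A^i(M,N/I^nN)$ is killed by a power of $I$, so it has the same associated primes as its submodule annihilated by $I$. We show that for large $n$ these submodules do form a finitely generated bigraded module. For such modules, finiteness and stability take a few lines.

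Section~\ref{sec:review} discusses earlier work. Section~\ref{sec:structure} describes the total Ext-module as a kernel, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Apart from textbook facts such as the Artin--Rees lemma, everything used in these two sections is proved there. Sections~\ref{sec:geometric} and \ref{sec:complexity} deal with the geometric case and with complexities.

\section{Review of Literature}\label{sec:review}

The proof in \cite{Gho16} rests on Puthenpurakal's finite generation theorem \cite[Theorem~1.1]{Put13} and on West's results on multigraded modules \cite{Wes04}. Finiteness is established first. For stability, one localizes at each of the primes found and uses long exact sequences to show that the lengths of the socles are eventually polynomials in $(n,i)$ on each parity class. This does not suffice, since a non-zero polynomial such as $(n-i)^2$ can have zeros with both coordinates large. A second family of exact sequences and an analysis of four cases complete the argument. The proof below uses no localization, no Hilbert polynomials and no case analysis, and it does not call on the theorems of \cite{Put13} or \cite{Wes04}.

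Its three ingredients are known. Proposition~\ref{prop:shamash} is the resolution of J.~Shamash \cite{Sha69} and D.~Eisenbud \cite[Section~7]{Eis80}; the computation of Ext from a complex of modules over the ring of cohomology operators was developed by L.~L.~Avramov and R.-O.~Buchweitz \cite{AB00}. Lemma~\ref{lem:colon} is a form of the colon formula recorded by H.~Dao \cite[Corollary~2.1]{Dao21}. Lemma~\ref{lem:bigraded} is West's bigraded version \cite{Wes04} of a result of S.~McAdam and P.~Eakin \cite{ME79}, and we prove it by a standard embedding argument; compare \cite[Section~4]{Put24}.

The closest work is recent. D.~Ghosh, R.~Nanduri and S.~Pramanik \cite[Theorem~2.2]{GNP26} used the colon formula to show that
\[
\Ass_A(N/I^{n+1}N)=\Ass_A(0:_NI)\cup\Ass_A(I^nN/I^{n+1}N)\quad\text{for } n\gg0.
\]
S.~S.~Islam, L.~Mandal and S.~Sahoo \cite[Theorem~3.2 and Remark~3.3]{IMS26} extended this, with a direct sum decomposition, to the subquotients by which Katz and West describe Ext in one fixed degree. Our isomorphism \eqref{eq:split} is the counterpart of their decomposition for all degrees together. We add two observations. First, the decomposition for Ext follows from the one for modules just by taking kernels. Second, when this is done over the ring of cohomology operators, the bound on $n$ does not depend on $i$, and this gives Theorem~\ref{thm:main}.

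\section{Module Structures on Ext}\label{sec:structure}

Assume Hypothesis~\ref{hyp}, and put $\sT:=A[t_1,\ldots,t_c]$ with $\deg(t_j)=2$. The following statement is classical. We include a proof because $Q$ need not be local, so that projective modules replace free ones.

\begin{proposition}[Shamash, Eisenbud]\label{prop:shamash}
There are a finitely generated graded $\sT$-module $C$ and a $\sT$-linear map $d:C\to C$ of degree $1$, with $d^2=0$, such that
\[
H^i(C/JC)\cong\Ext_A^i(M,N/JN)\quad\text{for all $i$ and all ideals $J$ of $A$.}
\]
\end{proposition}

\begin{proof}
Let $(P,\partial)$ be a bounded resolution of $M$ by finitely generated projective $Q$-modules. We first find maps $\sigma_a:P\to P$ of degree $2|a|-1$, for $a\in\mathbb{N}^c$, with $\sigma_0=\partial$, such that $\sigma:=\sum_a\sigma_at^a\in\End_Q(P)[t_1,\ldots,t_c]$ satisfies $\sigma^2=\sum_jf_jt_j$.

Let $m\ge1$. Suppose $\tau=\sum_{|a|<m}\sigma_at^a$ has been chosen so that $\varepsilon:=\sum_jf_jt_j-\tau^2$ has no term $\varepsilon_at^a$ with $|a|<m$. Since $\varepsilon$ commutes with $\tau$, each $\varepsilon_a$ with $|a|=m$ commutes with $\partial$. For $m=1$, this chain map is multiplication by some $f_j$, which kills $M$. For $m>1$, it has positive degree $2m-2$. Either way it is null-homotopic, as $P$ is a projective resolution. Choosing $\sigma_a$ with $\partial\sigma_a+\sigma_a\partial=\varepsilon_a$ completes the step. As $P$ is bounded, $\sigma_a=0$ for large $|a|$.

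Let $\Gamma$ be the free $Q$-module with basis $z^b$ ($b\in\mathbb{N}^c$), where $z^b$ has degree $2|b|$. Set $t^az^b=z^{b-a}$ if $b\ge a$, and $t^az^b=0$ otherwise. With tensor products over $Q$, the map $\sigma$ makes $F:=A\otimes P\otimes\Gamma$ a complex of finitely generated projective $A$-modules.

To see that $F$ resolves $M$, let $K$ be the Koszul complex over $Q$ with $\partial_K(e_j)=f_j$. Equip $K\otimes P\otimes\Gamma$ with $\delta:=\partial_K+\sigma-\sum_je_jt_j$, where $\sigma$ acts on $K_p\otimes P\otimes\Gamma$ with the sign $(-1)^p$. Since $\partial_Ke_j+e_j\partial_K=f_j$, we have $\delta^2=\sigma^2-\sum_jf_jt_j=0$. The assignment $x\mapsto1\otimes x\otimes z^0$ and the augmentation $K\to A$ give chain maps
\[
P\longrightarrow K\otimes P\otimes\Gamma\longrightarrow F .
\]
We check that each is a quasi-isomorphism by passing to the associated graded complexes of a filtration that is finite in each degree.
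\begin{itemize}
\item For the first map, give $K_p\otimes P\otimes z^b$ the weight $p+|b|$. The middle complex becomes the tensor product of $P$ with $c$ complexes, the $j$th of which has basis $z_j^s,\ e_jz_j^s$ ($s\ge0$) and differential $z_j^{s+1}\mapsto-e_jz_j^s$. Each of these is the direct sum of $Qz_j^0$ and a contractible complex.
\item For the second map, filter by the degree in $P\otimes\Gamma$. Only $\partial_K$ survives, and $K$ resolves $A$ because $f_1,\ldots,f_c$ is a regular sequence.
\end{itemize}

Finally, take $C:=\bigoplus_i\Hom_A(F_i,N)=\Hom_Q(P,N)\otimes_A\sT$. Its differential $d$ is $\sT$-linear because $\sigma$ commutes with each $t_j$. Since $F_i$ is finitely generated and projective, the $i$th component of $C/JC$ is $\Hom_A(F_i,N/JN)$.
\end{proof}

\begin{para}[\textbf{The Total Ext-module as a Kernel}]\label{para:kernel}
Put $L:=C/d(C)$, and let $\varphi:L\to C$ be induced by $d$. The cohomology of any complex is the kernel of the map that the differential induces on its own cokernel. Cokernels commute with reduction modulo $I^n$, so Proposition~\ref{prop:shamash} gives
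\begin{align*}
W&:=\Ker(\varphi)\cong\bigoplus_{i\ge0}\Ext_A^i(M,N),\\
V_n&:=\Ker(L/I^nL\to C/I^nC)\cong\bigoplus_{i\ge0}\Ext_A^i(M,N/I^nN).
\end{align*}
We also set
\[
U_n:=\Ker(I^nL/I^{n+1}L\to I^nC/I^{n+1}C).
\]
All of these are finitely generated graded $\sT$-modules.
\end{para}

\begin{para}[\textbf{Bigraded Module Structure}]\label{para:bigraded}
Write $I=(g_1,\ldots,g_r)$ with $r\ge1$. Let $\sS:=\sT[y_1,\ldots,y_r]$, with $\deg(y_j)=(1,0)$ and $\deg(t_j)=(0,2)$. Letting $y_j$ act through $g_j$ makes $\gr_I(L)$ and $\gr_I(C)$ finitely generated bigraded $\sS$-modules. Hence $U:=\bigoplus_{n\ge0}U_n=\Ker(\gr_I(\varphi))$ is one as well. So is
\[
G:=(0:_WI)[y_1]\oplus U,
\]
where $y_2,\ldots,y_r$ act as zero on the first summand. The part of $G$ of first degree $n$ is $(0:_WI)\oplus U_n$.
\end{para}

\section{Asymptotic Associated Primes: Finiteness and Stability}\label{sec:main}

We use two elementary lemmas, whose proofs close the section.

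\begin{lemma}\label{lem:colon}
Let $J$ be an ideal of a ring $B$, and let $E$ be a finitely generated $B$-module. For all $n\gg0$, the natural map
\[
\theta_E:(0:_EJ)\oplus J^nE/J^{n+1}E\longrightarrow(0:_{E/J^{n+1}E}J),\qquad(x,\overline{w})\longmapsto\overline{x+w},
\]
is bijective.
\end{lemma}

\begin{lemma}\label{lem:bigraded}
Let $X$ be a finitely generated bigraded $\sS$-module. Then $\Ass_A(X)$ is finite, and for each $l\in\{0,1\}$ the set $\Ass_A(X_{(n,2i+l)})$ is constant for all $n,i\gg0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:colon} to the ideal $I\sT$ and the two $\sT$-modules $L$ and $C$. We get $n_1$ such that, for $n\ge n_1$, both horizontal maps in the commutative square
\[
\begin{array}{ccc}
(0:_LI)\oplus I^nL/I^{n+1}L&\xrightarrow{\ \theta_L\ }&(0:_{L/I^{n+1}L}I)\\[4pt]
\big\downarrow&&\big\downarrow\\[4pt]
(0:_CI)\oplus I^nC/I^{n+1}C&\xrightarrow{\ \theta_C\ }&(0:_{C/I^{n+1}C}I)
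\end{array}
\]
are bijective. The vertical maps are induced by $\varphi$. Taking their kernels gives an isomorphism of graded $\sT$-modules
\begin{equation}\label{eq:split}
(0:_WI)\oplus U_n\;\cong\;(0:_{V_{n+1}}I)\qquad\text{for all }n\ge n_1.
\end{equation}
Since $I^{n+1}V_{n+1}=0$, every element of $V_{n+1}$ with prime annihilator lies in $(0:_{V_{n+1}}I)$. Reading \eqref{eq:split} in degree $i$, we therefore obtain
\[
\Ass_A\big(\Ext_A^i(M,N/I^{n+1}N)\big)=\Ass_A(G_{(n,i)})\qquad\text{for all }n\ge n_1\text{ and }i\ge0.
\]
Lemma~\ref{lem:bigraded} for $X=G$ now gives (ii). It also shows that the $V_n$ with $n>n_1$ contribute finitely many primes in total. Each of $V_1,\ldots,V_{n_1}$ is finitely generated over $\sT=\sS/(y_1,\ldots,y_r)$, so by the same lemma it contributes finitely many more. This proves (i).
\end{proof}

\begin{corollary}\label{cor:local}
Statements {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{thm:main}} hold for every ideal $I$ and all finitely generated modules $M,N$ over a local complete intersection ring $A$.
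\end{corollary}

\begin{proof}
The completion $\widehat{A}$ is a regular local ring modulo a regular sequence, so the theorem applies to $\widehat{M}$, $\widehat{N}$ and $I\widehat{A}$. Ext commutes with completion. For a finitely generated $A$-module $E$, the set $\Ass_A(E)$ consists of the contractions of the primes in $\Ass_{\widehat{A}}(\widehat{E})$, by \cite[Theorem~23.2]{Mat86}. Hence both statements descend to $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colon}]
By the Artin--Rees lemma, $(0:_EJ)\cap J^nE\subseteq J(0:_EJ)=0$ for $n\gg0$. For such $n$ the map $\theta_E$ is injective.

The elements of $\gr_J(E)$ killed by $J/J^2$ form a finitely generated graded module over $\gr_J(B)$ on which all elements of positive degree act as zero. This module therefore vanishes from some degree $m$ on. Explicitly,
\begin{equation}\label{eq:climb}
s\ge m,\quad w\in J^sE,\quad Jw\subseteq J^{s+2}E\quad\Longrightarrow\quad w\in J^{s+1}E.
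\end{equation}
Let $b_1,\ldots,b_p$ generate $J$, and define $\alpha:E\to E^p$ by $\alpha(x)=(b_1x,\ldots,b_px)$. By the Artin--Rees lemma, $\alpha(E)\cap J^{n+1}E^p\subseteq\alpha(J^mE)$ for $n\gg0$. Take such an $n\ge m$, and let $x\in E$ satisfy $Jx\subseteq J^{n+1}E$. Then $\alpha(x)=\alpha(w)$ for some $w\in J^mE$. Thus $x-w\in(0:_EJ)$ and $Jw\subseteq J^{n+1}E$. Applying \eqref{eq:climb} for $s=m,\ldots,n-1$ gives $w\in J^nE$. So $\overline{x}=\theta_E(x-w,\overline{w})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bigraded}]
The module $X$ has a finite filtration with factors $\sS/\mathfrak{P}$, where $\mathfrak{P}$ is prime, and $\Ass_A(\sS/\mathfrak{P})=\{\mathfrak{P}\cap A\}$. Hence $\Ass_A(X)$ is finite.

The submodule of $X$ killed by all the $y_j$ is finitely generated over $A[t_1,\ldots,t_c]$, so it vanishes when the first degree is large. Likewise, the submodule killed by all the $t_j$ vanishes when the second degree is large. Thus, on a quadrant $n\ge n'$, $i\ge i'$, both maps
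\[
X_{(n,i)}\xrightarrow{(y_1,\ldots,y_r)}\big(X_{(n+1,i)}\big)^r
\qquad\text{and}\qquad
X_{(n,i)}\xrightarrow{(t_1,\ldots,t_c)}\big(X_{(n,i+2)}\big)^c
\]
are injective. For fixed $l$, the subsets $\Ass_A(X_{(n,2i+l)})$ of the finite set $\Ass_A(X)$ therefore increase with $n$ and with $i$ on this quadrant. Choose $(n,i)$ in the quadrant where the subset has the most elements. The subset is then the same at every larger pair.
\end{proof}

\section{Asymptotic Associated Primes: The Geometric Case}\label{sec:geometric}

The affine and projective versions \cite[Theorems~3.4.1 and 3.4.3]{Gho16} follow by a covering argument, as in \cite[Section~6]{Put13}. We treat them together.

\begin{theorem}\label{thm:geometric}
Let $Q$ be a regular ring of finite Krull dimension, and let $A=Q/\mathfrak{a}$. Let $Y\subseteq\Spec(A)$ be such that $\mathfrak{a}_{\mathfrak{q}}$ is generated by a $Q_{\mathfrak{q}}$-regular sequence whenever $\mathfrak{q}/\mathfrak{a}\in Y$. Then, for every ideal $I$ and all finitely generated $A$-modules $M,N$, statements {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{thm:main}} hold with $\Ass_A(-)\cap Y$ in place of $\Ass_A(-)$.
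\end{theorem}

\begin{proof}
Given $\mathfrak{q}/\mathfrak{a}\in Y$, choose $f_1,\ldots,f_c\in\mathfrak{a}$ whose images form a regular sequence generating $\mathfrak{a}_{\mathfrak{q}}$. The finitely generated modules $\mathfrak{a}/(f_1,\ldots,f_c)$ and $(0:_{Q/(f_1,\ldots,f_{j-1})}f_j)$, $1\le j\le c$, vanish at $\mathfrak{q}$. So they vanish after inverting some $h\notin\mathfrak{q}$. Since $Q_h$ has finite global dimension, Theorem~\ref{thm:main} applies over $A_h$. Ext and Ass commute with localization, so (i) and (ii) hold for the primes in the open set $D(h)\subseteq\Spec(A)$. As $\Spec(A)$ is a Noetherian space, finitely many such open sets cover $Y$. Take the union of the finite sets of primes and the largest of the bounds $n_0,i_0$.
\end{proof}

The affine case is $Y=\Spec(A)$. The projective case is the following.

\begin{corollary}
Let $A=Q/\mathfrak{a}$, where $Q$ is a standard graded polynomial ring over a field and $\mathfrak{a}$ is a homogeneous ideal. Suppose that the degree zero localization $A_{(\mathfrak{p})}$ is a complete intersection for all $\mathfrak{p}\in\Proj(A)$. Then the conclusion of Theorem~{\rm\ref{thm:geometric}} holds for $Y=\Proj(A)$.
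\end{corollary}

\begin{proof}
Let $\mathfrak{p}=\mathfrak{q}/\mathfrak{a}\in\Proj(A)$. The kernel of a surjection from a regular local ring onto a complete intersection is generated by a regular sequence \cite[Theorem~21.2]{Mat86}. This applies to $\mathfrak{a}_{(\mathfrak{q})}\subseteq Q_{(\mathfrak{q})}$. If $x$ is a variable outside $\mathfrak{q}$, then $Q_{\mathfrak{q}}$ is a localization of $Q_{(\mathfrak{q})}[x,x^{-1}]$. So the map $Q_{(\mathfrak{q})}\to Q_{\mathfrak{q}}$ is flat and local, and it carries that sequence to a regular sequence generating $\mathfrak{a}_{\mathfrak{q}}$.
\end{proof}

\section{Asymptotic Stability of Complexities}\label{sec:complexity}

Over a local ring $A$, the complexity $\cx_A(M,N)$ is the least $b\in\mathbb{N}$ for which the minimal number of generators of $\Ext_A^i(M,N)$ is $O(i^{b-1})$. The isomorphism \eqref{eq:split} also yields \cite[Theorem~4.2.1]{Gho16}.

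\begin{theorem}[Ghosh and Puthenpurakal]
Let $I$ be an ideal of a local complete intersection ring $(A,\mathfrak{m},k)$, and let $M,N$ be finitely generated $A$-modules. Then $\cx_A(M,N/I^nN)$ is constant for $n\gg0$.
\end{theorem}

\begin{proof}
Completion preserves minimal numbers of generators, so we may assume Hypothesis~\ref{hyp}. The Hilbert function of the graded $k[t_1,\ldots,t_c]$-module $V_n/\mathfrak{m}V_n$ counts the generators of the modules $\Ext_A^i(M,N/I^nN)$. Hence $\cx_A(M,N/I^nN)$ is the Krull dimension of $V_n/\mathfrak{m}V_n$, taken to be $0$ for the zero module. In particular, it is determined by $\Supp_{\sT}(V_n)$.

The $\sT$-modules $V_{n+1}$ and $(0:_{V_{n+1}}I)$ have the same associated primes, and hence the same support. By \eqref{eq:split},
\[
\Supp_{\sT}(V_{n+1})=\Supp_{\sT}(0:_WI)\cup\Supp_{\sT}(U_n)\qquad\text{for }n\ge n_1.
\]
Since $U$ is finitely generated over $\sS$, we have $U_{n+1}=\sum_jy_jU_n$ for $n\gg0$. So the ideals $\ann_{\sT}(U_n)$ eventually ascend, and therefore become constant. Thus $\Supp_{\sT}(V_n)$ is constant for $n\gg0$.
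\end{proof}

\end{document}
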